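\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Ramanujan Coverings by Maximizing a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho$ be the spectral radius of the universal covering tree of a finite connected loopless graph $G$. Hall, Puder and Sawin proved that $G$ has coverings of every degree with no new eigenvalue larger than $\rho$, and extended this to labelings of the edges by complex reflection groups.

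We give a short, self-contained proof of both results. For $x>\rho$, we add a positive semidefinite shift to $xI-A$, where $A$ is the labeled adjacency matrix, charge a price for the shift, and maximize the determinant over labelings and shifts together. At a maximum the shift must vanish, and so $xI-A$ is positive definite. The argument uses no interlacing polynomials, matching polynomials or exterior powers, and it applies to graphs with loops as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Ramanujan coverings}

Let $G$ be a finite connected undirected graph, in which multiple edges and loops are allowed. We write $T$ for its universal covering tree and $\rho=\rho(G)$ for the spectral radius of the adjacency operator $A_T$ on $\ell^2(V(T))$. For $k$-regular $G$ with $k\ge2$, this number is $2\sqrt{k-1}$. If $H$ is an $r$-sheeted covering of $G$ (an $r$-covering), then pulling back eigenfunctions embeds the spectrum of $G$ in the spectrum of $H$, as multisets. What remains are the \textbf{new eigenvalues} of $H$.

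\begin{defn}
A finite covering of $G$ is \textbf{one-sided Ramanujan} if none of its new eigenvalues exceeds $\rho$, and \textbf{Ramanujan} if none exceeds $\rho$ in absolute value.
\end{defn}

Bilu and Linial \cite{BL06} proposed to build Ramanujan graphs from towers of $2$-coverings. Ramanujan $2$-coverings are now known not to exist in general \cite{Xu26a,Bei26}, but one-sided ones do, by a theorem of Marcus, Spielman and Srivastava \cite{MSS13}. The same authors later treated coverings of every degree of the graph with two vertices and $k$ parallel edges \cite{MSS15}. Both results are contained in the following theorem, which Hall, Puder and Sawin proved for loopless graphs and for regular graphs \cite[Theorem 1.2 and Proposition 2.3]{HPS18}.

\begin{thm}\label{thm:coverings}
For every $r\ge1$, every finite connected graph has a one-sided Ramanujan $r$-covering.
\end{thm}

If $G$ is bipartite then so is $H$. Both spectra are then symmetric about zero, and hence so are the new eigenvalues. This gives:

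\begin{cor}
For every $r\ge1$, every finite connected bipartite graph has a Ramanujan $r$-covering.
\end{cor}

The purpose of this paper is to prove Theorem \ref{thm:coverings}, and its generalization below, by elementary linear algebra. The proof makes no distinction between loops and other edges, so it also gives the existence statements conjectured in \cite[Question 6.6]{HPS18}.

\subsection{Group labelings and reflection groups}

Let $E(G)$ be the set of oriented edges of $G$. Each edge, and in particular each loop, contributes two elements $e$ and $-e$. The tail and head of $e$ are denoted $t(e)$ and $h(e)$.

\begin{defn}[\cite{HPS18}]
Let $\Gamma$ be a finite group and $\pi\colon\Gamma\to\mathrm{GL}_d(\C)$ a representation. A \textbf{$\Gamma$-labeling} of $G$ is a map $\gamma\colon E(G)\to\Gamma$ with $\gamma(-e)=\gamma(e)^{-1}$. It defines a matrix $A_{\gamma,\pi}$, acting on $\bigoplus_{v\in V(G)}\C^d$, whose $(u,v)$ block is the sum of $\pi(\gamma(e))$ over all $e$ with $t(e)=u$ and $h(e)=v$.
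\end{defn}

The eigenvalues of $A_{\gamma,\pi}$ are real (see Section \ref{subsec:reps}). Recall that a \textbf{pseudo-reflection} is a matrix $B$ of finite order with $\mathrm{rank}(B-I)=1$.

\begin{thm}\label{thm:reflections}
Let $\Gamma$ be a finite group and $\pi\colon\Gamma\to\mathrm{GL}_d(\C)$ a representation. Assume that $\pi(\Gamma)$ is generated by pseudo-reflections and fixes no non-zero vector. Then every finite connected graph $G$ has a $\Gamma$-labeling $\gamma$ such that all eigenvalues of $A_{\gamma,\pi}$ are at most $\rho(G)$.
\end{thm}

This contains the general theorem of Hall, Puder and Sawin \cite[Theorem 1.11]{HPS18}. Their property $(\mathcal P2)$ is generation by pseudo-reflections. Their property $(\mathcal P1)$ requires the exterior powers $\bigwedge^m\pi$, $0\le m\le d$, to be irreducible and pairwise non-isomorphic. Taking $m=0,1$ shows that $\pi$ is then irreducible and non-trivial, so it fixes no non-zero vector. For loopless $G$, Theorem \ref{thm:reflections} as stated here is the last item of \cite[Corollary 5.4]{HPS18}.

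\subsection{Overview of the proof}

The proof in \cite{HPS18} studies the expected characteristic polynomial of a random labeling. An expansion into minors, together with $(\mathcal P1)$, identifies it as an average of matching polynomials. The Heilmann--Lieb theorem \cite{HL72} bounds its real roots. An interlacing argument, run along a random walk on $\Gamma$, then shows that all its roots are real and that some labeling does as well as the largest one. Amini \cite{Ami19} found a direct proof of the real-rootedness, but this step alone does not produce a covering. We bypass this polynomial, and do not reprove the results about it.

Instead, we fix $x>\rho$ and consider the matrices
\[
M=xI+D-A_{\gamma,\pi},
\]
where the shift $D$ is a non-negative combination of rank-one projections, one for each vertex of $G$ and each root of the reflection group. A large shift makes $M$ positive definite. We choose $\gamma$ and $D$ to maximize $\log\det M$ minus a linear price for $D$, the prices being the diagonal entries of the Green function $(xI-A_T)^{-1}$ of the tree. Maximality has two consequences.

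\begin{enumerate}
\item Varying $D$ bounds the diagonal entries of $M^{-1}$ by those of the tree, with equality wherever the shift is in use.
\item Multiplying one label by a pseudo-reflection bounds the entries of $M^{-1}$ along edges by those of the tree. We call this move a \textbf{switching}. For $r$-coverings, it exchanges the endpoints of two edges that lie above the same edge of $G$.
\end{enumerate}
Substituting these bounds into $M^{-1}M=I$ gives $\tr(DM^{-1}D)\le0$, and therefore $D=0$.

\subsubsection*{Related arguments}

The closest earlier work concerns signings, that is, the case $r=2$, with bounds in terms of the maximal degree. Jadbabaie, Saberi and Sra \cite[Section 6]{JSS26} use determinants to guide an algorithm which inserts and deletes vertices, and Xu \cite{Xu26b} makes it deterministic. Beiruty \cite{Bei26} obtains an existence proof by maximizing a weighted determinant over signings of induced subgraphs. All three reach the Ramanujan bound for bipartite graphs without interlacing, and the use of a determinant as the objective is due to them. Our shift can be viewed as a continuous substitute for deleting vertices. It lets us keep every edge labeled at all times, which is what makes general $r$ accessible.

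That a switching is a perturbation with at most one positive and one negative eigenvalue is a key observation of \cite{MSS15} and \cite[Section 4]{HPS18}. The identities we need on the tree are a form of Aomoto's equations \cite{Aom88}; see also \cite{GK19} for their relation to $\rho$. Optimality conditions like those in the first item above are classical in the theory of optimal designs \cite{KW60}.

\medskip

Section \ref{sec:background} reduces Theorem \ref{thm:coverings} to Theorem \ref{thm:reflections} and proves the facts we need about roots and about the tree. Section \ref{sec:proof} proves Theorem \ref{thm:reflections}, and Section \ref{sec:questions} raises two questions.

\section{Background and Preliminary Claims}\label{sec:background}

\subsection{Representations and Roots}\label{subsec:reps}

Averaging an inner product over $\Gamma$ shows that $\pi$ is conjugate to a representation by unitary matrices. Conjugating $\pi$ only conjugates $A_{\gamma,\pi}$, so we assume from now on that every $\pi(g)$ is unitary. Then $A_{\gamma,\pi}$ is Hermitian.

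\begin{claim}
Theorem \ref{thm:reflections} implies Theorem \ref{thm:coverings}.
\end{claim}

\begin{proof}
We may assume $r\ge2$. An $S_r$-labeling $\gamma$ defines an $r$-covering $H$ on $V(G)\times\{1,\ldots,r\}$, in which the edges above $e$ join $(t(e),\gamma(e)(i))$ to $(h(e),i)$. The adjacency matrix of $H$ is $A_{\gamma,\mathrm{perm}}$, where $\mathrm{perm}$ is the permutation representation on $\C^r$. Split $\C^r$ into the constant vectors and the vectors of sum zero. The first summand gives the eigenvalues of $G$. So the new eigenvalues are those of $A_{\gamma,\mathrm{std}}$, where $\mathrm{std}$ is the representation on the second summand. It fixes no non-zero vector, and the transpositions, which generate $S_r$, act on it as reflections.
\end{proof}

\begin{claim}\label{claim:roots}
Under the hypotheses of Theorem \ref{thm:reflections}, there is a finite $\Gamma$-invariant set $\Phi$ of unit vectors which spans $\C^d$, such that for every $\alpha\in\Phi$ some $s\in\Gamma$ satisfies
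\begin{equation}\label{eq:reflection}
\pi(s)=I-c\,\alpha\alpha^*\qquad\text{with}\quad c\ne0,\quad|1-c|=1.
\end{equation}
\end{claim}

\begin{proof}
Every unitary pseudo-reflection has the form \eqref{eq:reflection}, where $1-c$ is its non-trivial eigenvalue and $\alpha$ is a corresponding unit eigenvector. Choose such an $\alpha$ for each pseudo-reflection in $\pi(\Gamma)$, and let $\Phi$ be the union of the $\Gamma$-orbits of these vectors. If $s$ satisfies \eqref{eq:reflection} for $\alpha$, then $gsg^{-1}$ satisfies it for $\pi(g)\alpha$. A vector orthogonal to $\Phi$ is fixed by all the pseudo-reflections, hence by $\pi(\Gamma)$, and so it is zero.
\end{proof}

We call the elements of $\Phi$ \textbf{roots}. For $(S_r,\mathrm{std})$ one can take the vectors $(\delta_i-\delta_j)/\sqrt2$ with $i\ne j$, and $c=2$.

\subsection{The Green Function of the Tree}

The following lemma is all we use about $\rho$.

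\begin{lem}\label{lem:tree}
For every $x>\rho$ there are numbers $a_v>0$, for $v\in V(G)$, and $b_e\ge0$, for $e\in E(G)$, such that
\begin{align}
x\,a_v&=1+\sum_{e:\,h(e)=v}b_e&&\text{for every }v\in V(G),\label{eq:vertex}\\
b_e+b_e^2&=a_{t(e)}\,a_{h(e)}&&\text{for every }e\in E(G).\label{eq:edge}
\end{align}
\end{lem}

\begin{proof}
Since $\|A_T\|=\rho<x$, the operator
\[
K=(xI-A_T)^{-1}=\sum_{j\ge0}x^{-j-1}A_T^j
\]
is bounded and symmetric, with non-negative entries and positive diagonal. Let $a_v$ be the diagonal entry of $K$ at a lift of $v$, and let $b_e$ be the entry of $K$ at the two endpoints of a lift of $e$. The choice of lifts does not matter, as $K$ is invariant under deck transformations. Equation \eqref{eq:vertex} is a diagonal entry of $(xI-A_T)K=I$.

Now let $u,u'$ be the tail and head of a lift of $e$. Removing this edge splits $T$ into two components. Let $J$ be the diagonal operator equal to $1$ on one of them and to $-1$ on the other. Conjugating $A_T$ by $J$ changes the sign of this edge and of no other, so
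\[
(JKJ)^{-1}-K^{-1}=2\left(\delta_u\delta_{u'}^*+\delta_{u'}\delta_u^*\right).
\]
Multiplying by $K$ on the left and by $JKJ$ on the right gives
\[
K-JKJ=2K\left(\delta_u\delta_{u'}^*+\delta_{u'}\delta_u^*\right)JKJ.
\]
The $(u,u')$ entry of this identity is $2b_e=2\left(a_{t(e)}a_{h(e)}-b_e^2\right)$, which is \eqref{eq:edge}.
\end{proof}

\section{Switchings and the Proof of Theorem \ref{thm:reflections}}\label{sec:proof}

\subsection{The Switching Inequality}

On the tree, changing the sign of one edge is a conjugation, and this led to the equality \eqref{eq:edge}. The next lemma gives the matching inequality for a matrix whose determinant cannot be increased by a switching.

\begin{lem}\label{lem:switch}
Let $M$ be a positive definite matrix, let $R=M^{-1}$, and let $p,q$ be vectors. Let $c\ne0$ satisfy $|1-c|=1$, and put
\[
M_c=M+c\,qp^*+\bar c\,pq^*.
\]
Assume that neither $M_c$ nor $M_{\bar c}$ is a positive definite matrix with determinant larger than $\det M$. Then $y=\re(p^*Rq)$ satisfies
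\[
y+y^2\le(p^*Rp)(q^*Rq).
\]
\end{lem}

\begin{proof}
The quadratic forms of $M_c$ and $M$ agree on $p^\perp$, so $M_c$ has at most one non-positive eigenvalue, counted with multiplicity. If $M_c$ is not positive definite, it follows that $\det M_c\le0$. Thus $\det M_c\le\det M$ in every case.

Write $z=p^*Rq$ and $N=(p^*Rp)(q^*Rq)$. By the identity $\det(I+XY)=\det(I+YX)$,
\[
1\ge\frac{\det M_c}{\det M}
=\det\begin{pmatrix}1+cz&\bar c\,p^*Rp\\ c\,q^*Rq&1+\bar c\bar z\end{pmatrix}
=1+2\re(cz)+|c|^2\left(|z|^2-N\right).
\]
The same holds with $\bar c$ in place of $c$. The condition $|1-c|=1$ means that $c+\bar c=|c|^2$. So adding the two inequalities and dividing by $2|c|^2$ gives $y+|z|^2\le N$. Finally, $y^2\le|z|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reflections}}

Fix $x>\rho$. Take $\Phi$ from Claim \ref{claim:roots} and $a_v,b_e$ from Lemma \ref{lem:tree}. We show that $xI-A_{\gamma,\pi}$ is positive definite for some $\gamma$. This suffices, because there are only finitely many labelings and $x$ can be taken arbitrarily close to $\rho$.

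For $\alpha\in\C^d$ and $v\in V(G)$, let $\alpha_v$ be the vector which equals $\alpha$ in the block of $v$ and is zero elsewhere. Given a labeling $\gamma$ and weights $w\colon V(G)\times\Phi\to[0,\infty)$, define
\[
D=\sum_{v,\alpha}w(v,\alpha)\,\alpha_v\alpha_v^*,\qquad M=xI+D-A_{\gamma,\pi},
\]
and
\[
F(\gamma,w)=\det M\cdot\exp\Bigl(-\sum_{v,\alpha}a_v\,w(v,\alpha)\Bigr).
\]
Consider $F$ on the closed set of pairs $(\gamma,w)$ for which $M$ is positive semidefinite. Since $\Phi$ spans $\C^d$, taking all weights large makes $M$ positive definite, so $F$ takes a positive value. Since $\det M$ is a polynomial in $w$ and all the $a_v$ are positive, $F$ tends to zero as $w\to\infty$. Hence $F$ attains a positive maximum.

Fix a maximizing pair $(\gamma,w)$. Its matrix $M$ is positive definite, and we put $R=M^{-1}$. It remains to prove that $D=0$.

\subsubsection*{Step 1: varying a weight}

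The derivative of $\log F$ with respect to $w(v,\alpha)$ is $\alpha_v^*R\alpha_v-a_v$. Positive definiteness is an open condition, so we may slightly increase any weight and slightly decrease any positive weight. By maximality, for all $v\in V(G)$ and $\alpha\in\Phi$,
\begin{equation}\label{eq:diagonal}
\alpha_v^*R\alpha_v\le a_v,\qquad\text{with equality if }w(v,\alpha)>0.
\end{equation}

\subsubsection*{Step 2: switching an edge}

Fix $v\in V(G)$ and $\alpha\in\Phi$, and let $p=\alpha_v$. For every $e$ with $h(e)=v$, put $q_e=\bigl(\pi(\gamma(e))\alpha\bigr)_{t(e)}$. We claim that
\begin{equation}\label{eq:offdiagonal}
\re(p^*Rq_e)\le b_e.
\end{equation}

Take $s$ and $c$ as in \eqref{eq:reflection}. Replace $\gamma(e)$ by $\gamma(e)s$ and $\gamma(-e)$ by the inverse of this element, keeping all the other labels and all the weights. This subtracts $c\,q_ep^*+\bar c\,pq_e^*$ from $A_{\gamma,\pi}$, whether or not $e$ is a loop. So it turns $M$ into the matrix $M_c$ of Lemma \ref{lem:switch}, with $q=q_e$. Using $s^{-1}$ in place of $s$ gives $M_{\bar c}$. The exponential factor in $F$ is unchanged, so the hypothesis of the lemma holds by maximality.

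Since $\pi(\gamma(e))\alpha$ is a root, \eqref{eq:diagonal} applies to both $p$ and $q_e$. Therefore $y=\re(p^*Rq_e)$ satisfies
\[
y+y^2\le(p^*Rp)(q_e^*Rq_e)\le a_{h(e)}\,a_{t(e)}=b_e+b_e^2,
\]
the last equality being \eqref{eq:edge}. As $b_e\ge0$, this forces $y\le b_e$.

\subsubsection*{Step 3: the shift vanishes}

Suppose that $w(v,\alpha)>0$, and keep the notation of Step 2. By the definition of $A_{\gamma,\pi}$ we have $A_{\gamma,\pi}\,p=\sum_{e:\,h(e)=v}q_e$, so
\[
1=p^*RMp=x\,p^*Rp+p^*RDp-\sum_{e:\,h(e)=v}p^*Rq_e.
\]
Take real parts. The equality case of \eqref{eq:diagonal}, followed by \eqref{eq:offdiagonal} and \eqref{eq:vertex}, gives
\[
\re(p^*RDp)\le1-x\,a_v+\sum_{e:\,h(e)=v}b_e=0.
\]
Multiplying by $w(v,\alpha)$ and summing over all pairs of positive weight, we obtain
\[
0\ge\re\sum_{v,\alpha}w(v,\alpha)\,\alpha_v^*RD\alpha_v=\re\tr(RD^2)=\tr(DRD).
\]
Since $R$ is positive definite and $D$ is Hermitian, this is possible only if $D=0$. Hence $xI-A_{\gamma,\pi}=M$ is positive definite, and the proof is complete. \qed

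\begin{rem}
The proof uses $x$ only through \eqref{eq:vertex} and \eqref{eq:edge}. If $G$ is $k$-regular with $k\ge3$, these equations hold with
\[
x=2\sqrt{k-1},\qquad a_v=\frac{\sqrt{k-1}}{k-2},\qquad b_e=\frac1{k-2}.
\]
So in this case Lemma \ref{lem:tree} is not needed, and the eigenvalues of $A_{\gamma,\pi}$ come out strictly smaller than $2\sqrt{k-1}$.
\end{rem}

\begin{rem}
Replacing $A_{\gamma,\pi}$ by $-A_{\gamma,\pi}$ and $q_e$ by $-q_e$ leaves every step valid. Thus Theorems \ref{thm:coverings} and \ref{thm:reflections} also hold with the lower bound $-\rho$ in place of the upper bound $\rho$, for a possibly different labeling.
\end{rem}

\section{Open Questions}\label{sec:questions}

\begin{ques}
\textbf{Local search:} Steps 1--3 use only that $F$ cannot be increased by a small change of the weights or by a single switching. Does this lead to a polynomial-time construction of a one-sided Ramanujan $r$-covering of a given graph? For signings, with the maximal-degree bound, see \cite{JSS26,Xu26b}.
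\end{ques}

\begin{ques}
\textbf{Other groups:} Hall, Puder and Sawin ask which irreducible representations always admit one-sided Ramanujan labelings \cite[Question 6.1]{HPS18}. Lemma \ref{lem:switch} relies on moves which create at most one non-positive eigenvalue. Is there a substitute for it in groups that contain no pseudo-reflections?
\end{ques}

\end{document}
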